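\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\N}{N}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Orders of vanishing and locally ample subvarieties]
{Orders of vanishing, numerical dimension and locally ample subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

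\begin{abstract}
Lau proved that if $Y$ is a locally ample subvariety of a projective variety
$X$, and $\eta$ is a pseudoeffective class on $X$ whose restriction to $Y$ is
not big, then $\kappa_\sigma(\eta)\leq\kappa_\sigma(\eta|_Y)$.
We give a short proof, with $X$ and $Y$ arbitrarily singular, that uses only
the definition of $q$-ampleness and none of its structure theory.
It works over any field, and gives a uniform inequality between the dimensions
of spaces of sections on $X$ and on $Y$.
The main tool is the right exactness of a top direct image.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way in which a positively embedded subvariety controls
the sections of line bundles on the ambient variety.
A line bundle $N$ on a projective scheme $V$ is called \textit{$q$-ample} if
every coherent sheaf $\sF$ on $V$ satisfies
\[
H^i(V,\sF\otimes N^{\otimes k})=0\qquad\text{for $i>q$ and $k\gg0$.}
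\]
Consider a subvariety $Y$ of codimension $r$ in a projective variety $X$, and
the exceptional divisor $E$ of the blowup of $X$ along $Y$.
Following Lau \cite{Lau18}, we say that $Y$ is \textit{locally ample} when
$\sO_E(E)$ is $(r-1)$-ample.
This is a local form of Ottem's notion of an ample subscheme.
For a local complete intersection in characteristic zero, it means that the
normal bundle is ample \cite[Corollary 4.3]{Ott12}.

Nakayama bounded the numerical dimension $\kappa_\sigma$ of a non-big class on
a smooth variety by that of its restriction to a smooth ample divisor
\cite[V.2.7]{Nak04}.
Ottem, answering a question of Peternell \cite{Pet12}, proved that a
pseudoeffective class on a smooth variety has numerical dimension zero if it is
trivial on a positive-dimensional local complete intersection with ample normal
bundle \cite[Theorem 1]{Ott16}.
These results led Lau to the following theorem.

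\begin{thmx}\label{thm:A}
Suppose that $Y$ is locally ample in a projective variety $X$. Then
\[
\kappa_\sigma(\eta)\leq\kappa_\sigma(\eta|_Y)
\]
for every $\eta\in\N^1(X)_{\mathbf R}$ whose restriction to $Y$ is not big.
\end{thmx}

In \cite[Theorem A]{Lau18} the characteristic is zero and $\eta$ is
pseudoeffective. We need neither assumption.
We obtain the theorem from an estimate for individual line bundles.

\begin{thmx}\label{thm:B}
Suppose that $Y$ is locally ample in a projective variety $X$, and fix a line
bundle $A$ on $Y$. There are a line bundle $B$ on $Y$ and an integer $c$ such
that
\[
h^0(X,L)\leq c\cdot h^0(Y,L|_Y+B)
\]
for every line bundle $L$ on $X$ for which $L|_Y-A$ is not
$\mathbf Q$-effective.
\end{thmx}

The idea is easiest to see when $Y$ is a local complete intersection with ample
normal bundle $\mathscr N$, in characteristic zero.
A section of $L$ vanishing to order exactly $k$ along $Y$ gives a nonzero map
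$\Sym^k\mathscr N\to L|_Y$.
For large $k$ the bundle $(\Sym^k\mathscr N)(-A)$ is globally generated, so
$L|_Y-A$ has a nonzero section.
The hypothesis of Theorem \ref{thm:B} therefore bounds $k$ independently of
$L$, and one finishes by filtering $H^0(X,L)$ by the order of vanishing.
In general there is no normal bundle.
We show in Proposition \ref{prop:key} that the argument survives if
$\Sym^k\mathscr N$ is replaced by a top direct image from one component of the
normalized exceptional divisor. Generation is needed only at the generic point
of $Y$, and this follows from the vanishing of a single cohomology group.

Lau's proof, the only earlier one we know in this generality, rests on three
theorems of Totaro: the finite test for $q$-ampleness by means of a
Koszul-ample bundle, the openness and additivity of the $q$-ample cones, and
the description of $(n-1)$-ample bundles by the pseudoeffective cone
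\cite[Theorems 6.3, 8.3 and 9.1]{Tot13}.
It also uses the numerical invariance of $q$-ampleness on singular varieties
\cite{GK15}, a pullback theorem from \cite{Lau16}, Nakayama's numerical
dominance, and duality on the blowup, on the components of $E$ and on $Y$.
None of these is used here.
The proofs of Theorems \ref{thm:A} and \ref{thm:B} require only standard facts
at the level of \cite{Har77}, and the openness of the ample cone.

Several steps are borrowed.
Counting sections by their order of vanishing along a subvariety with ample
normal bundle goes back to Hartshorne \cite[Theorem 6.2]{Har68}.
It is the method of \cite[Section 2]{Ott16}, the argument closest to ours, and
it appears in dual form in \cite[Proposition 4.2]{Lau18}.
Top direct images from the exceptional divisor occur in that proposition, and
Ottem used them in \cite[Proposition 4.1]{Ott12} to recover $\Sym^k\mathscr N$.
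Lemma \ref{lem:fibres} is also an argument of Ottem.
The choice of a component in Proposition \ref{prop:order} is the usual device
from the theory of Rees valuations \cite{Ree56}.
Our contribution is Proposition \ref{prop:key}, with its direct proof, and the
observation that it suffices.

Lau's motivation was the positivity of the cycle class of a locally ample
curve; see \cite{Ful21,Wu26} for later work on such classes.
In Section \ref{sec:app} we check that his applications also follow from the
present argument. The proof of Theorem \ref{thm:A} does not depend on that
section.

\begin{notation}
The ground field is arbitrary, except in Section \ref{sec:curves}.
In positive characteristic, local ampleness is always understood as defined
above; for its relation to the normal bundle see \cite[Remark 4.2]{Ott12}.
Varieties and curves are integral.
We write line bundles additively and put $\sF(L)=\sF\otimes L$.
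A line bundle is \textit{effective} if it has a nonzero section, and
\textit{$\mathbf Q$-effective} if a positive multiple is effective.
A real class is \textit{big} if it is the sum of an ample class and an
effective class.
Both theorems are trivial for $Y=X$, so we assume $r\geq1$.
\end{notation}

\section{Preliminaries}

\subsection{Coherent sheaves}
We need two standard facts. For the second, compare \cite[Lemma 2.4]{Ott12}.

\begin{lemma}\label{lem:standard}
Let $V$ be a projective variety of dimension $v$ over a field.
\begin{enumerate}
\item Let $\sF$ be a coherent sheaf of generic rank $\rho$, and let $B$ be any
sufficiently large multiple of an ample line bundle. There is a map
$\sF\to B^{\oplus\rho}$ that is an isomorphism at the generic point. It is
injective if $\sF$ is torsion-free.
\item If $-N$ is an ample line bundle, then $H^v(V,kN)\neq0$ for infinitely
many $k>0$.
\end{enumerate}
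\end{lemma}

\begin{proof}
(1) The sheaf $\sF^\vee(B)$ is globally generated. Take $\rho$ sections that
form a basis at the generic point.

(2) Noether normalization gives a finite surjection $g:V\to\mathbf P^v$ with
$g^*\sO(1)=-aN$ for some $a>0$. By (1) there is a generically surjective map
$g_*\sO_V\to\sO(b)$. Its twists are surjective on $H^v$, since the cokernel is
supported in dimension less than $v$. Thus $H^v(V,jaN)$ surjects onto
$H^v(\mathbf P^v,\sO(b-j))$, which is nonzero for $j\gg0$.
\end{proof}

\subsection{Numerical dimension}\label{sec:sigma}
We use the definition in \cite[Section 2.3]{Lau18}.
Write a class $\eta\in\N^1(V)_{\mathbf R}$ on a projective variety $V$ as
$\sum a_i[C_i]$, with $a_i$ real and $C_i$ line bundles, and put
\begin{equation}\label{eq:Lt}
L_t=\sum\lfloor ta_i\rfloor C_i\qquad(t>0).
\end{equation}
The classes $t\eta-[L_t]$ form a bounded set.
The \textit{numerical dimension} $\kappa_\sigma(\eta)$ is the largest integer
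$l$ such that
\[
\limsup_{t\to\infty}\frac{h^0(V,L_t+H)}{t^l}>0
\]
for some line bundle $H$, or $-\infty$ if there is no such integer.

We shall prove Theorem \ref{thm:A} for each expression $\sum a_i[C_i]$ and its
restriction to $Y$. The next lemma is therefore not needed for the proof.
It shows, as in \cite[Section 2.3]{Lau18}, that the notation is unambiguous,
and it is used again in Section \ref{sec:curves}.

\begin{lemma}\label{lem:bounded}
Let $P$ be a big line bundle on $V$ and let $S\subset\N^1(V)_{\mathbf R}$ be
bounded. There is an integer $l>0$ such that $lP+C$ is effective for every line
bundle $C$ with $[C]\in S$.
\end{lemma}

\begin{proof}
Let $H$ be very ample. Fujita's theorem \cite[1.4.35 and 1.4.36]{Laz04} gives
$j_0$ such that $jH+Q$ has no higher cohomology for $j\geq j_0$ and $Q$ nef.
Choose $j_1$ with $j_1H+C$ nef whenever $[C]\in S$, and put
$j=j_0+j_1+\dim V$. Each $jH+C$ is then $0$-regular, hence globally generated.
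Take $l$ such that $lP-jH$ is effective.
\end{proof}

If $L'_t$ comes from a second expression for $\eta$, the lemma gives a line
bundle $H'$ with $L'_t-L_t+H'$ effective for all $t$. Hence
$h^0(V,L_t+H)\leq h^0(V,L'_t+H+H')$, and by symmetry the two expressions give
the same value of $\kappa_\sigma(\eta)$.

\subsection{The normalized blowup}\label{sec:blowup}
Let $Y\subset X$ be locally ample of codimension $r$.
We denote by $\pi:X'\to X$ the normalization of the blowup along $Y$, and by
$E'$ the pullback of $E$ to $X'$. Thus $E'$ is an effective Cartier divisor and
$\sI_Y\cdot\sO_{X'}=\sO_{X'}(-E')$.

Let $F$ be a prime component of $E'$. Write $p:F\to Y$ for the restriction of
$\pi$, and put $N=\sO_{X'}(E')|_F$ and $q=r-1$. Then
\begin{equation}\label{eq:setting}
\dim F=\dim Y+q,\qquad N\text{ is $q$-ample},\qquad -N\text{ is $p$-ample}.
\end{equation}
Indeed, $N$ is the pullback of $\sO_E(E)$ under a finite morphism
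$\nu:F\to E$. The last assertion holds because $\sO_E(-E)$ is ample over $Y$,
and the second because $H^i(F,\sF(kN))=H^i(E,(\nu_*\sF)(kE))$.

\section{The top direct image}\label{sec:top}

In this section $p:F\to Y$ is a morphism of projective varieties and $N$ is a
line bundle on $F$, satisfying \eqref{eq:setting} for some $q\geq0$.
Let $\xi$ be the generic point of $Y$. For a coherent sheaf $\sF$ on $F$, put
\[
T(\sF)=R^qp_*\sF,\qquad\text{so that}\qquad
T(\sF)_\xi=H^q(F_\xi,\sF|_{F_\xi}).
\]
The first lemma is the argument of \cite[Proposition 3.4]{Ott12}.

\begin{lemma}\label{lem:fibres}
The morphism $p$ is surjective, and $T$ is right exact on coherent sheaves over
any open subset of $Y$.
\end{lemma}

\begin{proof}
On an irreducible component $V$ of a closed fibre, $-N$ is ample and $N$ is
$q$-ample. Lemma \ref{lem:standard}(2) gives $\dim V\leq q$.
By semicontinuity, every fibre has dimension at most $q$.
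It follows that $\dim p(F)\geq\dim F-q=\dim Y$, and that $R^{q+1}p_*$ vanishes
on coherent sheaves \cite[III.11.2]{Har77}.
\end{proof}

The second is Serre's passage from vanishing to generation, shifted by $q$
degrees.

\begin{lemma}\label{lem:generation}
Let $W$ be a line bundle on $F$. For $k\gg0$, the global sections of $T(W+kN)$
generate its stalk at $\xi$.
\end{lemma}

\begin{proof}
Fix a closed point $y\in Y$, with scheme-theoretic fibre $Z$, and write $\sG$
for the line bundle $W+kN$. For $k\gg0$ we have
$H^{q+1}(F,\sI_Z\otimes\sG)=0$, since $N$ is $q$-ample.
So restriction to $Z$, which is the composite
\[
H^q(F,\sG)\longrightarrow H^0(Y,T(\sG))
\xrightarrow{\ \alpha\ }T(\sG)\otimes\kappa(y)
\xrightarrow{\ \beta\ }H^q(Z,\sG|_Z),
\]
is surjective.
Near $y$, generators of the ideal of $y$ give an exact sequence
$\sG^{\oplus l}\to\sG\to\sG|_Z\to0$.
Applying the right exact functor $T$ shows that $\beta$ is an isomorphism.
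Hence $\alpha$ is surjective. By Nakayama's lemma, the global sections generate
$T(\sG)$ at $y$, and therefore at $\xi$.
\end{proof}

We can now turn sections on $F$ into sections on $Y$.

\begin{proposition}\label{prop:key}
For every line bundle $A$ on $Y$ there is an integer $k_0$ such that, for all
$k\geq k_0$ and all line bundles $M$ on $Y$,
\[
p^*M-kN\text{ is effective}\quad\Longrightarrow\quad M-A\text{ is effective}.
\]
\end{proposition}

\begin{proof}
The generic fibre $F_\xi$ is a $q$-dimensional projective variety over
$\kappa(\xi)$, on which $-N$ is ample.
By Lemma \ref{lem:standard}(2), $T(aN)_\xi\neq0$ for some $a$.
By Lemma \ref{lem:standard}(1), there is a map from $T(aN)$ to a line bundle
$B$ that is surjective at $\xi$.
Put $W=aN-p^*(A+B)$. The projection formula gives a map
\[
\tau:T(W)\longrightarrow\sO_Y(-A)
\]
that is surjective at $\xi$.
Choose $k_0$ so that Lemma \ref{lem:generation} holds for this $W$ and all
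$k\geq k_0$. This choice does not involve $M$.

Let $k\geq k_0$, and let $s$ be a nonzero section of $p^*M-kN$.
Since $F$ is integral, the zero locus of $s$ meets $F_\xi$ in a proper closed
subset. The cokernel of $s:\sO_F(W+kN)\to\sO_F(W+p^*M)$ therefore has no $H^q$
on $F_\xi$. It follows that both maps in
\[
T(W+kN)\xrightarrow{\ T(s)\ }T(W+p^*M)=T(W)\otimes M
\xrightarrow{\ \tau\otimes1\ }\sO_Y(M-A)
\]
are surjective at $\xi$.
The sheaf on the left is generated at $\xi$ by its global sections, so one of
them maps to a nonzero section of $M-A$.
\end{proof}

\section{Proof of Theorem A}

We return to a locally ample subvariety $Y\subset X$, with generic point $\xi$
and the notation of Section \ref{sec:blowup}.
The first step is a bound on orders of vanishing.
Each connected component of $E'$ is regarded as an effective Cartier divisor on
$X'$.

\begin{proposition}\label{prop:order}
For every line bundle $A$ on $Y$ there is an integer $m\geq1$ with the
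following property. Let $L$ be a line bundle on $X$ and let $E_0$ be a
connected component of $E'$. If some divisor $\Gamma\in|\pi^*L|$ satisfies
$\Gamma\geq mE_0$, then $L|_Y-A$ is $\mathbf Q$-effective.
\end{proposition}

\begin{proof}
Write $E'=\sum e_iF_i$ with the $F_i$ prime. Apply Proposition \ref{prop:key}
to each $F_i$, with the line bundle $e_iA$, and let $m\geq1$ be an upper bound
for the resulting integers $k_0$.

Let $v_i$ be the coefficient of $F_i$ in $\Gamma$. Among the components of
$E_0$, choose $F_i$ with $v_i/e_i$ minimal.
The Cartier divisor $e_i\Gamma-v_iE_0$ has nonnegative coefficients, and its
coefficient along $F_i$ is zero.
As $X'$ is normal, it is the divisor of a regular section that does not vanish
identically on $F_i$.
Since $E_0=E'$ near $F_i$, restricting this section shows that
\[
p^*(e_iL|_Y)-v_iN
\]
is effective on $F=F_i$.
We have $v_i\geq m$, so $e_iL|_Y-e_iA$ is effective by Proposition
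\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $m$ from Proposition \ref{prop:order}.
Let $\fm$ be the maximal ideal of $\sO_{X,\xi}$, and let $\sI^{(j)}$ be the
$j$-th symbolic power of $\sI_Y$, that is, the ideal of functions whose germ at
$\xi$ lies in $\fm^j$.
The coherent $\sO_Y$-module $\sF_j=\sI^{(j)}/\sI^{(j+1)}$ is torsion-free,
being a subsheaf of the constant sheaf $\fm^j/\fm^{j+1}$.
Lemma \ref{lem:standard}(1) gives a line bundle $B$ on $Y$ and an injection
$\bigoplus_{j=0}^{m-1}\sF_j\hookrightarrow B^{\oplus c}$.

Suppose that $L|_Y-A$ is not $\mathbf Q$-effective.
By Lemma \ref{lem:fibres}, the generic point of every component of $E'$ lies
over $\xi$. A nonzero section of $\sI^{(m)}(L)$ would thus pull back to a
section of $\pi^*L$ with divisor at least $mE'$, contrary to Proposition
\ref{prop:order}. So $H^0(X,\sI^{(m)}(L))=0$, and
\[
h^0(X,L)\leq\sum_{j=0}^{m-1}h^0\bigl(Y,\sF_j(L|_Y)\bigr)
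\leq c\cdot h^0(Y,L|_Y+B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Define $L_t$ by \eqref{eq:Lt}, and let $H$ be any line bundle on $X$.
The classes $t\eta-[L_t+H]$ are bounded, so there is a line bundle $A$ on $Y$
such that the second summand in
\[
t\eta|_Y=\bigl[(L_t+H)|_Y-A\bigr]
+\bigl([A]+(t\eta-[L_t+H])|_Y\bigr)
\]
is ample for all $t>0$.
Since $\eta|_Y$ is not big, $(L_t+H)|_Y-A$ is never $\mathbf Q$-effective.
Theorem \ref{thm:B} gives $B$ and $c$, independent of $t$, with
\[
h^0(X,L_t+H)\leq c\cdot h^0\bigl(Y,L_t|_Y+(H|_Y+B)\bigr)
\qquad\text{for all }t>0.
\]
As $H$ was arbitrary, $\kappa_\sigma(\eta)\leq\kappa_\sigma(\eta|_Y)$.
\end{proof}

\section{Applications of Theorem A}\label{sec:app}

The two corollaries below are Lau's, and we follow the outline of
\cite[Section 5]{Lau18}. Where he appeals to numerical dominance, we use
Proposition \ref{prop:order}.

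\subsection{Classes of locally ample curves}\label{sec:curves}
Here the characteristic is zero. We quote the same three results as
\cite{Lau18}, where those stated over $\mathbf C$ are likewise used over any
field of characteristic zero.
\begin{enumerate}
\item[(a)] On a smooth projective variety, a pseudoeffective class $\zeta$ with
$\kappa_\sigma(\zeta)\leq0$ is represented by the effective
$\mathbf R$-divisor $N_\sigma(\zeta)$. This divisor is zero if $\zeta$ is nef
\cite[III.1, V.1.12 and V.2.7]{Nak04}.
\item[(b)] A numerically trivial $\mathbf R$-divisor on a smooth projective
variety is zero if it is exceptional for a birational morphism to a normal
projective variety \cite[Lemma 3.39]{KM98}.
\item[(c)] The closed cone of curves is dual to the nef cone, and the closed
cone of movable curves is dual to the pseudoeffective cone
\cite{BDPP13}, \cite[1.4.28 and 11.4.15]{Laz04}.
\end{enumerate}

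\begin{corollary}
The class of a locally ample curve $Y$ in a projective variety $X$ is interior
to the cone of curves. If no prime divisor of $X$ is disjoint from $Y$, it is
also interior to the cone of movable curves.
\end{corollary}

\begin{proof}
Let $\eta$ be a pseudoeffective class with $\eta\cdot Y\leq0$.
By (c), we must show that $\eta=0$ if either $\eta$ is nef or $Y$ meets every
prime divisor.

Define $L_t$ by \eqref{eq:Lt}. The degrees $L_t\cdot Y$ are bounded above, so
$\kappa_\sigma(\eta|_Y)\leq0$, and $\kappa_\sigma(\eta)\leq0$ by Theorem
\ref{thm:A}.
Let $g:X''\to X'$ be a projective resolution and put $f=\pi\circ g$.
By Lemma \ref{lem:standard}(1), the direct image under $f$ of any line bundle
embeds in a line bundle, so $\kappa_\sigma(f^*\eta)\leq0$.
By (a), $f^*\eta$ is the class of $G=N_\sigma(f^*\eta)\geq0$.
It suffices to prove that $G=0$, and this holds if $\eta$ is nef.

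Suppose then that $Y$ meets every prime divisor and that $G\neq0$.
By (b), applied over the normalization of $X$, some component of $G$ maps onto
a prime divisor of $X$. Hence $\Supp G$ meets $Z=g^{-1}(E_0)$ for some
connected component $E_0$ of $E'$.
Every curve $C\subset Z$ maps into $Y$, so $G\cdot C\leq0$, and $C$ lies in
$\Supp G$ as soon as it meets it.
The set $Z$ is connected by Zariski's main theorem, so any two of its closed
points are joined by a chain of curves in $Z$. Therefore $Z\subset\Supp G$.

The classes of $f^*L_t-\lfloor tG\rfloor$ are bounded. Lemma
\ref{lem:bounded} gives an ample line bundle $H$ on $X$ such that
$f^*(L_t+H)-\lfloor tG\rfloor$ is effective for all $t$.
Choose $A$ on $Y$ of degree greater than every $(L_t+H)\cdot Y$, and take $m$
from Proposition \ref{prop:order}.
For large $t$ we have $\lfloor tG\rfloor\geq mg^*E_0$.
Since $g_*\sO_{X''}=\sO_{X'}$, some member of $|\pi^*(L_t+H)|$ is then at least
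$mE_0$. So $(L_t+H)|_Y-A$ is $\mathbf Q$-effective. This is impossible, as its
degree is negative.
\end{proof}

\subsection{Morphisms that contract a locally ample subvariety}
The ground field is again arbitrary.

\begin{corollary}
Let $f:X\to Z$ be a surjection of projective varieties. A locally ample
subvariety $Y\subset X$ with $\dim f(Y)<\dim Y$ maps onto $Z$.
\end{corollary}

\begin{proof}
Let $P$ be ample on $Z$ and put $d=\dim f(Y)$. For any line bundle $B$ on $Y$,
the projection formula gives $h^0(Y,tf^*P|_Y+B)=O(t^d)$.
Thus $f^*P|_Y$ is not big and has numerical dimension at most $d$.
On the other hand $h^0(X,tf^*P)\geq h^0(Z,tP)$. By Theorem \ref{thm:A},
$\dim Z\leq\kappa_\sigma(f^*P)\leq d$.
\end{proof}

\end{document}
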